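\documentclass[onecolumn,amsmath,amssymb]{revtex4-2}
\usepackage{amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Lap}{\mathscr{L}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\VV}{\mathcal{V}}
\newcommand{\ii}{\mathrm{i}}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}

\title{A size-independent master stability function for random simplicial complexes with noncommuting interaction layers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The stability of complete synchronization in a simplicial complex with several interaction layers is governed by a linear system whose dimension grows with the number $N$ of nodes. It splits into single-node equations only in special cases, such as commuting Laplacians. Here we treat sparse, regular, independent random layers, with interactions of any order and nonlinear, possibly invasive, couplings. We derive closed equations for matrices of the size of one node, and show that their growth rate $\Lambda_\infty$ is always an asymptotic upper bound for the maximum transverse Lyapunov exponent $\Lambda_N$. Our main result is that this bound is exact. Under a recurrence condition on the synchronous motion, and for almost every smooth choice of coupling functions, the mean of $|\Lambda_N-\Lambda_\infty|$ is at most $C\exp[-c(\log N)^{1/3}]$. The condition holds for exponentially mixing chaos of correlation dimension larger than one. The dynamics is deterministic, and the long-time limit is taken before the large-size limit. The sign of a single size-independent number thus decides both stability and instability.
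\end{abstract}

\maketitle

\section{Introduction}

Many networked systems have several kinds of connections between the same units, and some of these connections involve more than two units at once. Neurons, for instance, communicate through both electrical and chemical synapses. Such systems are described by simplicial complexes with multiple interaction layers, and a basic question is whether their units can synchronize stably.

For one pairwise layer, the master stability function (MSF) \cite{msf} reduces this question to an equation of the size of one node. The approach has been extended to several layers \cite{sorrentino,delgenio16} and to simplicial complexes \cite{gambuzza}. Anwar and Ghosh \cite{anwar} combined the two settings and allowed arbitrary coupling functions. They showed that regular layers make the synchronous state invariant, and they obtained a necessary condition for its stability in terms of the maximum Lyapunov exponent $\Lambda_N$ of a transverse linear system. For $N$ nodes of dimension $p$, that system has dimension $(N-1)p$. They decoupled it when all Laplacians commute.

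The same obstacle remains in extensions to other multilayer architectures \cite{pal} and to temporal and directed structures \cite{temporal,segnou}. Simultaneous block diagonalization \cite{zhang} and the multiplex decomposition \cite{berner} give exact reductions, but they need common invariant subspaces. For general layers, del Genio \emph{et al.} \cite{delgenio22} proposed an approximation based on nearly identical layers, and asked whether stability becomes a mean-field property in the thermodynamic limit. To our knowledge, the limit of $\Lambda_N$ for noncommuting random layers with general couplings and chaotic nodes has not been determined.

Random matrix theory supplies half of an answer. Strong convergence of random permutations \cite{bc,cgtv} controls the growth of perturbations over a fixed time as $N\to\infty$, and this bounds $\Lambda_N$ from above. It gives no lower bound, because the transverse system is not normal and the limits of large time and large size need not commute. For example, the $N\times N$ nilpotent shift $S$ satisfies $\|e^{tS}\|\to e^t$ as $N\to\infty$, although its Lyapunov exponent is zero for every $N$. For a constant matrix that is a polynomial in Gaussian unitary matrices, the matching lower bound was obtained only recently \cite{collins}. In our problem the matrices are sparse, and the coefficients are driven by a chaotic flow.

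In this work we prove the lower bound for almost every smooth choice of couplings, with an explicit rate. This gives an asymptotically exact MSF that needs no commutation, no similarity between layers and no limit of large degree. The equations that define it are of dynamical cavity type \cite{neri,metz}, and the upper bound is a direct application of Refs.~\cite{bc,cgtv}. The new result is that they give the true long-time exponent of the finite system. The proof adapts the gluing of orbit segments that is used for Lyapunov exponents under noise \cite{ly,fgq}. No noise is present here. Its role is played by the fine-scale dependence of the couplings on the state, an idea that has a counterpart in localization theory \cite{chulaevsky}. The main difficulty is to control the cost of gluing as $N$ grows.

Section~\ref{model} defines the model. Section~\ref{theory} derives the size-independent equations and proves that they are exact. Section~\ref{applications} gives two applications, and Sec.~\ref{conclusion} discusses the scope of the results.

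\section{Mathematical model of the random simplicial complex}\label{model}

There are $N$ nodes and $M\ge2$ layers. Each layer consists of one or more \emph{families} of simplices, together with their faces. A family $f$ has a dimension $D_f\ge1$ and a multiplicity $c_f\ge1$. Its simplices are
\begin{equation*}
\big(\sigma_{fc0}(i),\dots,\sigma_{fcD_f}(i)\big),\qquad 1\le i\le N,\quad 1\le c\le c_f ,
\end{equation*}
where all the $\sigma_{fcr}$ are independent uniform permutations of the nodes. Each node lies in $k_f=c_f(D_f+1)$ simplices of the family. For $D_f=1$ this is the permutation model of a random regular graph, and for $D_f=2$ it is a random regular system of filled triangles. Repeated vertices and edges, whose expected number is bounded, are counted with multiplicity. All parameters except $N$ are fixed. We write $\mathbf P$ and $\mathbf E$ for probability and expectation over the complex.

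Let $a=(\beta,d)$ label the interactions on the $d$-dimensional faces of layer $\beta$. The states $x_i\in\mathbb R^p$ obey
\begin{equation}\label{eq:model}
\dot x_i=F(x_i)+\sum_{a}\sum_{j_1,\dots,j_d}\mathscr A^{[a]}_{ij_1\dots j_d}\,G_a(x_i,x_{j_1},\dots,x_{j_d}).
\end{equation}
Here $\mathscr A^{[a]}_{ij_1\dots j_d}$ counts the ordered $d$-faces of layer $\beta$ equal to $(i,j_1,\dots,j_d)$. The functions $F$ and $G_a$ are of class $C^2$, and the coupling strengths are included in $G_a$. For $d\le2$, Eq.~\eqref{eq:model} has the form studied in Ref.~\cite{anwar}.

If $\Pi_{fcr}$ is the matrix of $\sigma_{fcr}$, the adjacency matrix of family $f$ and the generalized Laplacians are
\begin{equation}\label{eq:lap}
X_f=\sum_c\sum_{r\ne r'}\Pi_{fcr}\Pi_{fcr'}^{-1},\qquad
\Lap_a=\sum_f\nu_{af}\,(D_fk_f-X_f).
\end{equation}
The integer $\nu_{af}$ equals $(D_f-1)!/(D_f-d)!$ if $f$ belongs to layer $\beta$ and $D_f\ge d$, and is zero otherwise. It counts the ways of completing an ordered edge of a simplex to an ordered $d$-face. We put $\kappa_a=\sum_f\nu_{af}D_fk_f$, and write $\Lap_1,\Lap_2$ for the pairwise Laplacians of the first two layers.

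\section{Theoretical analysis}\label{theory}

\subsection{Invariance of the synchronous state}

All layers are regular. Hence, as in Ref.~\cite{anwar}, the state $x_1=\dots=x_N=s_t$ solves Eq.~\eqref{eq:model} whenever
\begin{equation}\label{eq:sync}
\dot s_t=F_0(s_t),\qquad F_0(x)=F(x)+\sum_a\kappa_aG_a(x,\dots,x).
\end{equation}
This flow does not depend on $N$. We fix a compact invariant set $\mathcal K$ and an ergodic invariant probability measure $\mu$ on it, and write $s=s_0$ for the initial point. We choose units such that $\mathcal K\subset[-1,1]^p$.

\subsection{Linear stability and the size-independent equations}

Linearizing Eq.~\eqref{eq:model} and using Eq.~\eqref{eq:lap} gives
\begin{equation}\label{eq:var}
\dot\eta=\Big[JF_0(s_t)\otimes1-\sum_aH_a(s_t)\otimes\Lap_a\Big]\eta
=\Big[A(t)\otimes1+\sum_fB_f(t)\otimes X_f\Big]\eta .
\end{equation}
Here $JF_0$ is the Jacobian of $F_0$, and $H_a(x)$ is the sum of the Jacobians of $G_a$ in its last $d$ arguments at $(x,\dots,x)$. Furthermore,
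\begin{equation*}
B_f(t)=\sum_a\nu_{af}H_a(s_t),\qquad A(t)=JF_0(s_t)-\sum_fD_fk_fB_f(t).
\end{equation*}
The restriction of Eq.~\eqref{eq:var} to perturbations with zero sum is the master stability equation of Ref.~\cite{anwar}, and $\Lambda_N$ is its maximum Lyapunov exponent with respect to $\mu$. If $\Lambda_N<0$, almost every synchronous point has a stable manifold tangent to all transverse directions. If $\Lambda_N>0$, the synchronous set is not Lyapunov stable \cite{abs}.

To treat all sizes at once, let $\FF$ be the free group with one generator for each permutation. Its identity is $e$, and $|g|$ is the word length. For a series $b=\sum_{g\in\FF}b_g\,g$ with square matrix coefficients, define
\begin{equation*}
\|b\|_*=\sum_ge^{|g|}\|b_g\|,\qquad \|b\|_2^2=\sum_g\Tr b_g^*b_g .
\end{equation*}
The series with $\|b\|_*<\infty$ form a Banach algebra. Replacing the generators by the permutation matrices, restricted to vectors with zero sum, gives a matrix $b_N$. Letting them act on $\ell^2(\FF)$ by left multiplication gives an operator $b_\infty$. Both have norm at most $\|b\|_*$.

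We use two known inequalities. Haagerup's inequality \cite{haagerup} states that $\|b_\infty\|\le(r+1)\|b\|_2$ for a scalar series supported on words of length $r$. Applying it to each matrix entry and summing over lengths gives, for every integer $r\ge0$,
\begin{equation}\label{eq:haag}
\|b_\infty\|\le(r+1)^{3/2}\|b\|_2+e^{-r}\|b\|_* .
\end{equation}
The second is the quantitative strong convergence theorem of Chen, Garza-Vargas, Tropp and van Handel \cite[Sec.~3]{cgtv}. Let $b$ be self-adjoint, have $n\times n$ coefficients and be supported on words of length at most $r$, where $r\ge1$. If $\sum_g\|b_g\|\le X$ and $0<\varepsilon\le X$, then
\begin{equation}\label{eq:strong}
\mathbf P\big(\|b_N\|>\|b_\infty\|+\varepsilon\big)\le \frac{Cn}{N}\Big(\frac{rX}{\varepsilon}\Big)^8\Big(1+\log\frac{X}{\varepsilon}\Big),
\end{equation}
where $C$ depends only on the number of generators.

Equation~\eqref{eq:var} can be solved in the Banach algebra. Its propagator $\Phi(t,u)$ and the inverse have $*$-norm at most $e^{C|t-u|}$. For $\bullet=N$ or $\infty$, put
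\begin{equation}\label{eq:exp}
\lambda_\bullet(T)=\frac1T\int\log\|\Phi_\bullet(T,0)\|\,d\mu(s),\qquad
\Lambda_\bullet=\lim_{T\to\infty}\lambda_\bullet(T)=\inf_T\lambda_\bullet(T).
\end{equation}
By the subadditive ergodic theorem, $\Lambda_\bullet$ is also the growth rate for $\mu$-almost every $s$. Taking $r$ to be a large multiple of $T$ in Eq.~\eqref{eq:haag}, we find that every propagator over a time at most $T$, where $T\ge1$, satisfies
\begin{equation}\label{eq:two}
p^{-1/2}\|\Phi\|_2\le\|\Phi_\infty\|\le CT^{3/2}\|\Phi\|_2 .
\end{equation}
So $\Lambda_\infty$ is the growth rate of $\|\Phi(T,0)\|_2$, which we now compute.

The operators $(X_f)_\infty$ describe a complex on $\FF$ whose simplices are $(g_{fcr}x)_{0\le r\le D_f}$, where $x\in\FF$ and the $g_{fcr}$ are the generators. A walk that changes simplex at each step spells a reduced word, so it never closes. The component of $e$ is therefore a tree of simplices. The coefficients $\eta_j(t)$ of $\Phi(t,0)$ solve Eq.~\eqref{eq:var} on this tree, with initial value $I_p$ at the root and zero elsewhere.

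Say that a node has type $f$ if it is joined to its parent by a simplex of family $f$. It has $D_f-1$ siblings in that simplex, and $n_{ff'}=D_{f'}(k_{f'}-\delta_{ff'})$ children of type $f'$. Consider the branch formed by these $D_f$ nodes and their descendants, with the parent held at zero. Start it at time $u$ with the value $I_p$ on the $D_f$ nodes and zero below, and let $R_f(t,u)$ be their common value at time $t$. By variation of constants, a branch that starts from zero responds to its parent $i$ according to
\begin{equation}\label{eq:child}
\eta_j(t)=\int_0^tR_f(t,u)B_f(u)\eta_i(u)\,du .
\end{equation}
Use this relation to eliminate the children from Eq.~\eqref{eq:var}. For $R_f$, and for the value $U$ at the root, we obtain
\begin{subequations}\label{eq:mse}
\begin{align}
\partial_tR_f(t,u)&=\big[A(t)+(D_f-1)B_f(t)\big]R_f(t,u)+\sum_{f'}n_{ff'}B_{f'}(t)\int_u^tR_{f'}(t,w)B_{f'}(w)R_f(w,u)\,dw,\\
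\dot U(t)&=A(t)U(t)+\sum_fD_fk_fB_f(t)\int_0^tR_f(t,w)B_f(w)U(w)\,dw,
\end{align}
with $R_f(u,u)=U(0)=I_p$. Next let $C_f(t,t')$ be the sum of $\eta_j(t)\eta_j(t')^{\top}$ over all nodes of type $f$, which converges absolutely. Equation~\eqref{eq:child} gives
\begin{equation}
C_f(t,t')=\int_0^t\!\!\int_0^{t'}\!R_f(t,u)B_f(u)\Big[D_fk_fU(u)U(u')^{\top}+\sum_{f'}n_{f'f}C_{f'}(u,u')\Big]B_f(u')^{\top}R_f(t',u')^{\top}du'\,du .
\end{equation}
\end{subequations}
These Volterra equations involve only $p\times p$ matrices. Their continuous solution is unique by Gronwall's inequality.

\begin{theorem}\label{th:upper}
For all coupling functions and $\mu$-almost every $s$, the solution of Eqs.~\eqref{eq:mse} satisfies
\begin{equation}\label{eq:msf}
\Lambda_\infty=\lim_{T\to\infty}\frac1{2T}\log\Tr\Big[U(T)U(T)^{\top}+\sum_fC_f(T,T)\Big].
\end{equation}
Moreover, $\mathbf P(\Lambda_N>\Lambda_\infty+\varepsilon)\le C_\varepsilon/N$ for every $\varepsilon>0$.
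\end{theorem}

\begin{proof}
The trace equals $\|\Phi(T,0)\|_2^2$, so Eq.~\eqref{eq:msf} follows from Eq.~\eqref{eq:two}. Fix $T$ with $\lambda_\infty(T)<\Lambda_\infty+\varepsilon/2$. As $s$ ranges over $\mathcal K$, the series $\Phi(T,0)$ form a compact set. They can therefore be approximated in $*$-norm, to any accuracy, by finitely many finite series $b$. Apply Eq.~\eqref{eq:strong} to each $b^*b$. Outside an event of probability $C_\varepsilon/N$, we get $\|\Phi_N(T,0)\|\le e^{\varepsilon T/2}\|\Phi_\infty(T,0)\|$ for all $s$. Then $\Lambda_N\le\lambda_N(T)<\Lambda_\infty+\varepsilon$.
\end{proof}

\subsection{Exactness of the master stability function}

The lower bound needs a condition on the synchronous motion. Measure the closest return of an orbit by
\begin{equation*}
\rho_T(s)=\min\Big\{1,\ \inf_{0<|t|\le T}\frac{|s_t-s|}{\min(|t|,1)}\Big\}.
\end{equation*}
We assume that very close returns are rare: for some $C_0,\alpha>0$,
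\begin{equation}\label{eq:rec}
\mu(\rho_T\le\rho)\le C_0T^{C_0}\rho^\alpha\qquad(T\ge1,\ 0<\rho<1).
\end{equation}
The Appendix shows that this holds for every exponentially mixing measure of correlation dimension larger than one.

We understand ``almost every coupling'' in the sense of prevalence \cite{hsy}. Given any functions $G_a$, replace them by
\begin{equation}\label{eq:pert}
G_a(x_i,x_{j_1},\dots,x_{j_d})+\Gamma_a(x_i)\Big(\frac{x_{j_1}+\dots+x_{j_d}}{d}-x_i\Big).
\end{equation}
The entries of the $p\times p$ matrices $\Gamma_a$ are independent copies of
\begin{equation}\label{eq:field}
\varsigma\sum_{n\in\mathbb Z^p}e^{-\log^2(2+|n|)}\big[\xi_n\cos(n\cdot x)+\xi_n'\sin(n\cdot x)\big],
\end{equation}
where the $\xi_n,\xi_n'$ are independent standard Gaussian variables and $\varsigma>0$ is arbitrarily small. The field $\Gamma$ is almost surely $C^\infty$. It is drawn once, independently of $N$ and of the complex, so the system remains autonomous and deterministic. The replacement leaves $F_0$, $\mathcal K$ and $\mu$ unchanged, and turns $H_a$ into $H_a+\Gamma_a$.

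\begin{theorem}\label{th:main}
Assume Eq.~\eqref{eq:rec}, and let $\varsigma>0$. For almost every $\Gamma$ there are $C,c>0$ such that the system with couplings \eqref{eq:pert} satisfies
\begin{equation}\label{eq:main}
\mathbf E\,|\Lambda_N-\Lambda_\infty|\le C\exp\big[-c(\log N)^{1/3}\big]\qquad(N\ge2).
\end{equation}
In particular, with probability tending to one, the synchronous state is transversely stable if $\Lambda_\infty<0$ and unstable if $\Lambda_\infty>0$.
\end{theorem}

The proof occupies the rest of this section. Let $\|\Gamma\|=\max_a\max_{x\in\mathcal K}\|\Gamma_a(x)\|$. It suffices to work on the event $\Omega=\{\|\Gamma\|\le m\}$ for a fixed integer $m$. Probability and expectation over $\Gamma$ are written $\mathbb P_\Gamma$ and $\mathbb E_\Gamma$. The constants $C,c>0$ may change from line to line. They depend on the model, $\mu$, $\varsigma$ and $m$, but not on $N$, $s$ or the time intervals.

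\subsubsection{Gluing two orbit segments}

A \emph{realization} $\VV$ is either $\ell^2(\FF)$ or a subspace of the zero-sum vectors of $\mathbb C^N$ that is invariant under all the $\Lap_a$ of a given complex. Equation~\eqref{eq:var} acts on $\mathbb C^p\otimes\VV$, and we define $\lambda_\VV(T)$ and $\Lambda_\VV$ as in Eq.~\eqref{eq:exp}. Let $Y$ be the identity or a unit vector. The growth lost at an intermediate time $u$ is
\begin{equation*}
\Delta_Y(u,t)=\log\frac{\|\Phi(t,u)\|\,\|\Phi(u,0)Y\|}{\|\Phi(t,0)Y\|},\qquad 0\le\Delta_Y(u,t)\le C(t-u).
\end{equation*}
Invariance of $\mu$ and telescoping give
\begin{equation}\label{eq:dyadic}
\lambda_\VV(T)-\Lambda_\VV=\sum_{k\ge0}\frac1{2^{k+1}T}\int\Delta_1(2^kT,2^{k+1}T)\,d\mu .
\end{equation}

A \emph{pulse of length} $\ell$ is a product
\begin{equation*}
W=e^{\ii Z_\ell}\cdots e^{\ii Z_1},\qquad Z_j=\sum_a\Theta_{ja}\otimes\Lap_a ,
\end{equation*}
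with real $p\times p$ matrices $\Theta_{ja}$ of norm at most one. Note that $\|W\|_*\le e^{C\ell}$. An operator $\Phi$ is \emph{$\ell$-accessible} if for every vector $v$ some pulse of length at most $\ell$ satisfies
\begin{equation*}
\|\Phi Wv\|\ge e^{-\ell}\|\Phi\|\,\|v\| .
\end{equation*}
This property persists when $\ell$ is increased. Pulses correspond to imaginary changes of the couplings. The next lemma uses analyticity to pass from them to typical real couplings.

\begin{lemma}\label{lem:glue}
Fix a realization, $Y$, $s$ and integers $0<u<t$, all independent of $\Gamma$. Let $\ell$ be an integer larger than a suitable constant, with $\rho_t(s_u)\ge e^{-\ell}$. Then
\begin{equation*}
\mathbb P_\Gamma\big(\Omega,\ \Phi(t,u)\text{ is $\ell$-accessible},\ \Delta_Y(u,t)>C\ell^3\big)\le e^{-\ell}.
\end{equation*}
\end{lemma}

\begin{proof}
Put $\rho=e^{-\ell}$ and $\tau=e^{-C_*\ell}$, where $C_*$ is a large constant. Write $\Phi(t,0)=\Phi_+\Psi_\Gamma\Phi_-$, where $\Psi_\Gamma$ is the propagator across the window $I=[u-\tau,u+\tau]$.

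\emph{A field for each pulse.} Let $W$ have length $\ell$; shorter pulses are padded with $Z_j=0$. Append the cancelling factors $e^{\pm\ii I_p\otimes\Lap_1}$, so that there are $\ell'=\ell+2$ factors. Set
\begin{equation*}
B=1+\max_{\mathcal K}|F_0|,\qquad \delta=\frac{\rho\tau}{4B\ell'},\qquad r=\frac{\rho\delta}{5},\qquad u_j=u+j\delta\quad(1\le j\le\ell').
\end{equation*}
Fix a Gevrey bump function $0\le\psi\le1$, supported in the unit ball and equal to one on the ball of radius $1/2$, with $|\hat\psi(\xi)|\le Ce^{-c|\xi|^{1/2}}$. Let $\psi_j(x)=\psi((x-s_{u_j})/r)$.

The support of $\psi_j$ lies within $\rho\tau/2$ of $s_u$. For $w\in[0,t]\setminus I$ we have $|s_w-s_u|\ge\rho\tau$, so $\psi_j(s_w)=0$. For $w\in I$, the equation $\ddot s=JF_0\,\dot s$ gives $|\dot s_w-\dot s_u|\le|\dot s_u|/2$. Since $|\dot s_u|\ge\rho$, it follows that $|s_w-s_{w'}|\ge\rho|w-w'|/2$ on $I$. Thus $\psi_j(s_w)\ne0$ only if $|w-u_j|\le2\delta/5$, and these intervals are disjoint. The integrals $m_j=\int_I\psi_j(s_w)\,dw$ lie between $r/B$ and $\delta$. Define
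\begin{equation*}
h_a=-\sum_j\Theta_{ja}\,\psi_j/m_j .
\end{equation*}
The appended factors ensure that $\|h\|\ge1/\delta\ge2m$.

The Fourier coefficients of $h$ on $[-\pi,\pi]^p$ are at most $e^{C\ell}e^{-c|rn|^{1/2}}$, and $r\ge e^{-C\ell}$. Represent $h$ in the form \eqref{eq:field}, and let $\|h\|_{\mathcal H}$ be the Euclidean norm of the resulting coefficients $\xi,\xi'$. Splitting the sum at $|n|=r^{-2}$, beyond which $|rn|^{1/2}\ge|n|^{1/4}$, gives
\begin{equation}\label{eq:cm}
\|h\|_{\mathcal H}\le e^{C\ell^2}.
\end{equation}

Replacing $\Gamma$ by $\Gamma+zh$ does not change $\Phi_\pm$. Inside $I$ it adds $z\sum_jZ_j\psi_j(s_w)/m_j$ to the generator. For $\Gamma\in\Omega$ the rest of the generator is bounded and acts only for the time $2\tau$. Hence $\Psi_{\Gamma+zh}$ is entire in $z$, and Gronwall's inequality and variation of constants give
\begin{equation}\label{eq:window}
\|\Psi_{\Gamma+zh}\|\le e^{C\ell(1+|z|)},\qquad \|\Psi_{\Gamma+\ii h}-W\|\le\tau e^{C\ell}.
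\end{equation}
The constant in Eq.~\eqref{eq:window} does not depend on $C_*$.

\emph{Choice of the pulse.} Suppose that $\Gamma\in\Omega$ and that $\Phi(t,u)$ is $\ell$-accessible. Apply accessibility to $\Phi_-Yx$, where $x$ is a unit vector with $\|\Phi_-Yx\|\ge\|\Phi_-Y\|/2$. We have $\|\Phi_+-\Phi(t,u)\|\le C\tau\|\Phi(t,u)\|$. So for large $C_*$ some pulse satisfies
\begin{equation}\label{eq:choice}
\|\Phi_+W\Phi_-Y\|>e^{-2\ell}\|\Phi_+\|\,\|\Phi_-Y\| .
\end{equation}
By continuity its matrices $\Theta_{ja}$ can be taken rational. Enumerate the rational pulses of length $\ell$, and let $\Omega_W$ be the event that $W$ is the first one satisfying Eq.~\eqref{eq:choice}. These events are disjoint and depend only on $\Phi_\pm$.

\emph{Integration along a line.} Fix $W$ and its field $h$. Condition on the part of the Gaussian coefficients that is orthogonal to those of $h$. This determines $\Phi_\pm$, and hence whether $\Omega_W$ occurs. Suppose that it does. The field $\Gamma$ now varies on a line $\Gamma_0+zh$, and $z$ is Gaussian with density at most $\|h\|_{\mathcal H}$. If the line meets $\Omega$, choose $\Gamma_0\in\Omega$. All points of the line in $\Omega$ then have $|z|\le1$.

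By Eqs.~\eqref{eq:window} and \eqref{eq:choice}, there are unit vectors $x,x'$ for which the entire function
\begin{equation*}
\varphi(z)=\frac{\langle x',\Phi_+\Psi_{\Gamma_0+zh}\Phi_-Yx\rangle}{\|\Phi_+\|\,\|\Phi_-Y\|}
\end{equation*}
satisfies $|\varphi(\ii)|\ge e^{-3\ell}$ and $|\varphi(z)|\le e^{C\ell(1+|z|)}$. Cartan's estimate \cite[Lecture 11]{levin} states the following. If $|\varphi/\varphi(\ii)|\le e^{L}$ on the disc $|z-\ii|\le4e$ and $y\ge1$, then $|\varphi/\varphi(\ii)|\ge e^{-CLy}$ on $|z-\ii|\le2$, outside discs of total diameter at most $e^{-y}$. Here $L\le C\ell$, and we take $y$ to be a large multiple of $\ell^2$. By Eq.~\eqref{eq:cm}, the exceptional $z\in[-1,1]$ have conditional probability at most $e^{-\ell}$. At all other points of the line in $\Omega$,
\begin{equation*}
\Delta_Y(u,t)\le\log4-\log|\varphi(z)|\le C\ell^3 .
\end{equation*}
Integrating over $\Omega_W$ and summing over $W$ proves the lemma.
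\end{proof}

\subsubsection{Accessibility on the infinite tree}

The next lemma combines Powers' averaging argument \cite{powers} with Eq.~\eqref{eq:haag}. It is here that two independent layers are needed.

\begin{lemma}\label{lem:tree}
Let $\Gamma\in\Omega$ and $T\ge2$, and let $\Phi$ be a propagator over a time at most $T$. There are $n\le T^C$ pulses $W_j$ of length at most $C\log T$ such that, for all $v\in\mathbb C^p\otimes\ell^2(\FF)$,
\begin{equation}\label{eq:frame}
\frac1n\sum_{j=1}^n\|\Phi_\infty W_jv\|^2\ge\gamma\,\|\Phi_\infty\|^2\|v\|^2,\qquad \gamma=T^{-C}.
\end{equation}
In particular, $\Phi_\infty$ is $C\log T$-accessible.
\end{lemma}

\begin{proof}
We omit the subscript $\infty$. Write $\FF=\FF_1*\FF_2$, where $\FF_1$ is generated by the letters of layer 1 and $\FF_2$ by all other letters. Let $P_k$ project $\ell^2(\FF)$ onto the words that begin with a letter of $\FF_k$. Let $w$ be a unitary scalar series supported on $\FF_1$. Right multiplication by $w$ preserves the range of $P_2$, while left multiplication satisfies $P_2wP_2=w_eP_2$. Therefore conjugation by $w$, compressed to the range of $P_2$, has norm at most $|w_e|$.

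A nonzero finite scalar series is injective on $\ell^2(\FF)$ \cite{linnell}, so the spectral measure of $\Lap_1$ has no atoms. By Wiener's theorem, the mean of $|(e^{\ii\theta\Lap_1})_e|^2$ over $|\theta|\le\Theta$ tends to zero as $\Theta\to\infty$. Choosing 32 numbers $\theta_j$ at random in a long interval, we obtain fixed unitaries $w_j=e^{\ii\theta_j\Lap_1}$ with $|(w_j^*w_k)_e|\le1/32$ for $j\ne k$. They are pulses of bounded length.

Put $\mathcal E_1(b)=\frac1{32}\sum_jw_j^*bw_j$. Expanding $P_2\mathcal E_1\mathcal E_1^*P_2$ and $P_2\mathcal E_1^*\mathcal E_1P_2$ shows that $P_2\mathcal E_1$ and $\mathcal E_1P_2$ have norm at most $1/4$ on $\ell^2(\FF)$. Construct $\mathcal E_2$ from $\Lap_2$ in the same way, so that $\|\mathcal E_2P_1\|\le1/4$. Both maps are contractions that fix $e$ and preserve its orthogonal complement. On that complement,
\begin{equation*}
\mathcal E:=\mathcal E_2\mathcal E_1=\mathcal E_2P_1\mathcal E_1+\mathcal E_2P_2\mathcal E_1
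\end{equation*}
has norm at most $1/2$.

Apply $\mathcal E$ entrywise to $b=\Phi^*\Phi$, and let $Q=b_e\ge0$. Then $\|\mathcal E^k(b)-Q\|_2\le\sqrt p\,2^{-k}\|\Phi\|^2$ and $\|\mathcal E^k(b)-Q\|_*\le e^{C(T+k)}$. Since $\|\Phi\|\ge e^{-CT}$, Eqs.~\eqref{eq:haag} and \eqref{eq:two} give
\begin{equation}\label{eq:avg}
\|\mathcal E^k(b)-Q\|\le C(T+k)^{3/2}2^{-k}\|\Phi\|^2,\qquad \Tr Q=\|\Phi\|_2^2\ge cT^{-3}\|\Phi\|^2 .
\end{equation}

It remains to mix the $p$ components. The operator $\Lap=\Lap_1+\Lap_2$ dominates $4-g_1-g_1^{-1}-g_2-g_2^{-1}$ for some nontrivial $g_1\in\FF_1$ and $g_2\in\FF_2$. These generate a free group, so $\Lap\ge4-2\sqrt3$ \cite{kesten}. Let $E_{ij}$ be the matrix units, and put $S_{ij}=\exp(\ii\theta E_{ij}\otimes\Lap)$ with $\theta=1/\|\Lap\|$. Then $S_{ij}-1$ equals $E_{ij}\otimes\ii\theta\Lap$ for $i\ne j$, and $E_{ii}\otimes(e^{\ii\theta\Lap}-1)$ for $i=j$. In both cases the second factor is invertible. Hence
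\begin{equation*}
c\,Q_{ii}\|v_j\|^2\le\|Q^{1/2}(S_{ij}-1)v\|^2\le2\|Q^{1/2}S_{ij}v\|^2+2\|Q^{1/2}v\|^2 .
\end{equation*}
Summing over $i,j$ gives $\sum_SS^*QS\ge c\Tr Q$, where $S$ ranges over the identity and the $S_{ij}$. By Eq.~\eqref{eq:avg} with $k=\lceil C\log T\rceil$, we obtain $\sum_SS^*\mathcal E^k(b)S\ge cT^{-3}\|\Phi\|^2$. This gives Eq.~\eqref{eq:frame} with $n=(p^2+1)32^{2k}$.
\end{proof}

\subsubsection{Accessibility on the finite complex}

We must transfer Lemma~\ref{lem:tree} to times much longer than $\log N$. Equation~\eqref{eq:strong} cannot be applied directly, because $\|\Phi\|_*/\|\Phi_\infty\|$ can grow exponentially with time. We therefore introduce the intermediate states as extra variables, in the spirit of the linearization trick \cite{ht}.

\begin{lemma}\label{lem:transfer}
Fix $\Gamma\in\Omega$, $s$, an integer $T\ge2$ and $K\ge T$. Suppose that
\begin{equation}\label{eq:qm}
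\|\Phi_\infty(t,u)\|\,\|\Phi_\infty(u,0)\|\le K\|\Phi_\infty(t,0)\|\quad\text{for all integers }0\le u\le t\le T .
\end{equation}
Then, except with $\mathbf P$-probability at most $K^C/N$,
\begin{equation}\label{eq:good}
\Phi_N(T,0)\text{ is $C\log T$-accessible}\qquad\text{and}\qquad T^{-C}\le\frac{\|\Phi_N(T,0)\|}{\|\Phi_\infty(T,0)\|}\le2 .
\end{equation}
\end{lemma}

\begin{proof}
Let $q$ be a self-adjoint series whose coefficient size and $*$-norm are at most $X\ge2$, and suppose that $q_\infty\ge1/X$. Then $q_N\ge0$ except with probability $X^C/N$. Indeed, discarding the words longer than $\log(8X^2)$ gives a finite series $\tilde q$, and changes $q_N$ and $q_\infty$ by at most $1/(8X)$. The claim follows from Eq.~\eqref{eq:strong} applied to $X-\tilde q$ with $\varepsilon=1/(2X)$.

Define the series $M_t=\Phi(t,t-1)\,\|\Phi_\infty(t-1,0)\|/\|\Phi_\infty(t,0)\|$, which satisfy $\|M_t\|_*\le C$. On the tree, $M_t\cdots M_1$ has norm one, and $M_t\cdots M_{u+1}$ has norm at most $K$ by Eq.~\eqref{eq:qm}. For vectors $y=(y_0,\dots,y_T)$, let $\mathcal D(y)=\sum_{t=1}^T\|y_t-M_ty_{t-1}\|^2$. The Cauchy--Schwarz inequality gives, on the tree,
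\begin{equation}\label{eq:res}
\|y_t-M_t\cdots M_1y_0\|^2\le K^3\mathcal D(y).
\end{equation}
With $W_j$ and $\gamma$ from Lemma~\ref{lem:tree}, consider the quadratic forms
\begin{align*}
q&=3K^3\mathcal D(y)+4\|y_0\|^2-\|y_T\|^2,\\
q'&=\frac1n\sum_{j=1}^n\Big[3K^3\mathcal D(y^j)+\|y^j_T\|^2\Big]-\frac\gamma4\|v\|^2,\qquad y^j_0=W_jv .
\end{align*}
The variables of $q'$ are $v$ and the $y^j_t$ with $t\ge1$. Both forms are given by self-adjoint series with coefficient size and $*$-norm at most $K^C$. On the tree, Eqs.~\eqref{eq:frame} and \eqref{eq:res} imply
\begin{equation*}
q\ge\|y_0\|^2+\mathcal D(y),\qquad q'\ge\frac\gamma4\|v\|^2+\frac1n\sum_j\mathcal D(y^j).
\end{equation*}
By Eq.~\eqref{eq:res} again, each right-hand side is at least $K^{-C}$ times the sum of the squared norms of all the variables. So both forms are nonnegative on the finite complex, except with probability $K^C/N$.

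Evaluate them there on sequences with $\mathcal D=0$. The first form gives the upper bound in Eq.~\eqref{eq:good}. The second gives
\begin{equation*}
\frac1n\sum_j\|\Phi_N(T,0)W_jv\|^2\ge\frac\gamma4\|\Phi_\infty(T,0)\|^2\|v\|^2 .
\end{equation*}
Together with the upper bound and $\|W_j\|\le T^C$, this proves the other two assertions.
\end{proof}

At very long times we need a bound that does not depend on time. A crude one follows from the fact that the Laplacians have integer entries, a device familiar from Ref.~\cite{luck}.

\begin{lemma}\label{lem:integer}
For any complex, let $\VV$ be a minimal nonzero common invariant subspace of the $\Lap_a$ on which $\Lap_1\ne0$. Every operator on $\mathbb C^p\otimes\VV$ is $CN^6$-accessible.
\end{lemma}

\begin{proof}
Let $\mathcal B$ be the unital algebra generated by the integer matrices $E_{ij}\otimes\Lap_a$ of size $pN$. It is closed under adjoints. By Burnside's theorem, the polynomials in the $\Lap_a$ give all operators on $\VV$. Those without constant term give a nonzero ideal, and hence also all operators. So restriction maps $\mathcal B$ onto the operators on $\mathbb C^p\otimes\VV$. This map is a $*$-homomorphism of finite-dimensional $C^*$-algebras, so every operator has a preimage of the same norm. For unit vectors $v,v'\in\mathbb C^p\otimes\VV$, there is therefore $b\in\mathcal B$ with $\|b\|=1$ and $bv=v'$.

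The span of the words in the generators grows strictly with their length until it equals $\mathcal B$. Thus $\mathcal B$ has a basis of at most $(pN)^2$ words, each of length at most $(pN)^2$. Their Gram matrix for the trace inner product is a positive definite integer matrix of norm at most $e^{CN^2}$. Its determinant is at least one, so its least eigenvalue is at least $e^{-CN^4}$. The coefficients of $b$ in this basis are therefore at most $e^{CN^4}$, and some basis word satisfies
\begin{equation*}
|\langle v',Z_k\cdots Z_1v\rangle|\ge e^{-CN^4}.
\end{equation*}

Replace each $Z_j$ by $(e^{\ii\delta Z_j}-1)/(\ii\delta)$. The product changes by at most $\delta e^{CN^2}$, which is less than half the last bound if $\delta=e^{-C'N^4}$ with $C'$ large. The new product is a sum of $2^k$ pulses with coefficients of modulus $\delta^{-k}$. One of these pulses has $|\langle v',Wv\rangle|\ge e^{-CN^6}$. Finally, if $v'$ is a top right singular vector of $\Phi$, then $\|\Phi Wv\|\ge\|\Phi\|\,|\langle v',Wv\rangle|$.
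\end{proof}

\subsubsection{Proof of Theorem~\ref{th:main}}

We use the following observation three times. If $\pi_n(\Gamma)\ge0$ and $\mathbb E_\Gamma[\pi_n\mathbf 1_\Omega]\le Cn^{-3}$, then $\sum_nn\pi_n<\infty$ almost surely on $\Omega$. Hence $\pi_n\le1/n$ for all large $n$. Each estimate below that is not averaged over $\Gamma$ holds for almost every $\Gamma\in\Omega$, once $T$ or $N$ is large enough.

\emph{Step 1: the tree.} Apply Lemmas~\ref{lem:glue} and \ref{lem:tree} with $Y=1$ and $\ell$ a large multiple of $\log T$. Let $\mathcal X_T$ be the set of $s$ for which Eq.~\eqref{eq:qm} fails with $K=\exp(C\log^3T)$. A union bound over $u$ and $t$, together with Eq.~\eqref{eq:rec}, gives
\begin{equation*}
\mathbb E_\Gamma[\mu(\mathcal X_T)\mathbf 1_\Omega]\le T^2\big(C_0T^{C_0}e^{-\alpha\ell}+e^{-\ell}\big)\le T^{-3}.
\end{equation*}
Thus $\mu(\mathcal X_T)\le1/T$ for large $T$. On the tree, $\Delta_1(T,2T)$ is at most $C\log^3T$ outside $\mathcal X_{2T}$, and at most $CT$ everywhere. Equation~\eqref{eq:dyadic} yields
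\begin{equation}\label{eq:s1}
0\le\lambda_\infty(T)-\Lambda_\infty\le CT^{-1}\log^3T .
\end{equation}

\emph{Step 2: one block on the finite complex.} From now on $T=\lceil\exp(c(\log N)^{1/3})\rceil$, with $c$ so small that the probability in Lemma~\ref{lem:transfer} is at most $N^{-1/2}$. Then Eq.~\eqref{eq:good} fails with $(\mu\times\mathbf P)$-probability at most $2/T$. The logarithms of both norms are always $O(T)$, so
\begin{equation}\label{eq:s2}
\mathbf E\,|\lambda_N(T)-\lambda_\infty(T)|\le CT^{-1}\log T .
\end{equation}

\emph{Step 3: polynomially many blocks.} The event $\Lap_1=0$ has probability at most $1/N!$, and all exponents are bounded, so we may ignore it. For every other complex, choose a realization $\VV$ as in Lemma~\ref{lem:integer} and a unit vector $v\in\mathbb C^p\otimes\VV$. These choices do not depend on $\Gamma$ or $s$. Put $T'=N^{21}T$. Let $\Delta^{(j)}=\Delta_v(jT,(j+1)T)$, computed in the whole transverse space. Then
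\begin{equation}\label{eq:tele}
\log\|\Phi_N(T',0)v\|=\sum_{0\le j<N^{21}}\Big[\log\|\Phi_N((j+1)T,jT)\|-\Delta^{(j)}\Big].
\end{equation}

Call block $j$ good if Eq.~\eqref{eq:good} holds at the initial point $s_{jT}$. For a fixed complex and $j\ge1$, apply Lemma~\ref{lem:glue} and Eq.~\eqref{eq:rec} with $\ell$ a large multiple of $\log N$. This gives
\begin{equation*}
\mathbb E_\Gamma\big[\mathbf 1_\Omega\,\mu(\text{block $j$ is good and }\Delta^{(j)}>C\log^3N)\big]\le N^{-3}.
\end{equation*}
By the observation above, the average of this $\mu$-measure over $j$ and over the complex is at most $1/N$ for large $N$. A block is not good with probability at most $2/T$, and $\Delta^{(j)}\le CT$ always, including for $j=0$. So the mean of $\Delta^{(j)}$ over $j$, $s$ and the complex is at most $C\log^3N$. The left-hand side of Eq.~\eqref{eq:tele} is at most $\log\|\Phi_\VV(T',0)\|$. Therefore
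\begin{equation}\label{eq:s3}
\mathbf E\,[\lambda_N(T)-\lambda_\VV(T')]\le CT^{-1}\log^3N .
\end{equation}

\emph{Step 4: all longer times.} We now work in the realization $\VV$. By Lemma~\ref{lem:integer}, Lemma~\ref{lem:glue} applies to $\Delta_1(t,2t)$ for every integer $\ell\ge\ell_*=CN^6-\log\rho_{2t}(s_t)$. Summing its tail bound gives $\mathbb E_\Gamma[\mathbf 1_\Omega\Delta_1(t,2t)]\le C\ell_*^3$. By Eq.~\eqref{eq:rec}, $\int\ell_*^3\,d\mu\le C(N^6+\log t)^3$. Equation~\eqref{eq:dyadic} then gives, for every complex,
\begin{equation*}
\mathbb E_\Gamma\big[\mathbf 1_\Omega\,(\lambda_\VV(T')-\Lambda_\VV)\big]\le CN^{18}/T'\le CN^{-3}.
\end{equation*}
The difference is nonnegative. Averaging over the complex and using the observation once more, we get
\begin{equation}\label{eq:s4}
\mathbf E\,[\lambda_\VV(T')-\Lambda_\VV]\le1/N .
\end{equation}

Since $\Lambda_\VV\le\Lambda_N\le\lambda_N(T)$, Eqs.~\eqref{eq:s3} and \eqref{eq:s4} give $\mathbf E|\lambda_N(T)-\Lambda_N|\le CT^{-1}\log^3N$. With Eqs.~\eqref{eq:s1} and \eqref{eq:s2}, this yields $\mathbf E|\Lambda_N-\Lambda_\infty|\le CT^{-1}\log^3N$ for large $N$. Decreasing $c$ absorbs the logarithm, and a constant depending on $\Gamma$ covers the remaining $N$. This proves Eq.~\eqref{eq:main}. The statement about stability follows from Markov's inequality. \hfill$\square$

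\section{Analytical applications}\label{applications}

\subsection{Neurons with electrical and chemical synapses}

Consider the Sherman neurons of Ref.~\cite{anwar}, with $p=3$, membrane potential $V$ and time constant $\tau_0$. Let the electrical layer consist of an edge family of degree $k_1$ and a triangle family with $k_2$ triangles per node. Its couplings are $\epsilon(V_j-V_i)$ and $\epsilon_{SI}(V_j+V_k-2V_i)$. Let the chemical layer be an edge family of degree $k_3$, with the invasive coupling $g_c(E_S-V_i)\Sigma(V_j)$, where $\Sigma$ is a sigmoid. With $E=\mathrm{diag}(1,0,0)/\tau_0$ and the synchronous potential $V_0(t)$, the coefficients of Eqs.~\eqref{eq:mse} are
\begin{gather*}
B_1=\epsilon E,\qquad B_2=(\epsilon+2\epsilon_{SI})E,\qquad B_3=g_c(E_S-V_0)\Sigma'(V_0)E,\\
A=JF_0(s_t)-k_1B_1-2k_2B_2-k_3B_3 .
\end{gather*}
Seven $3\times3$ matrix functions of one or two times thus replace the $3(N-1)$ coupled transverse equations. By Theorem~\ref{th:upper}, $\Lambda_\infty<0$ guarantees transverse stability for exactly these couplings, with probability $1-O(1/N)$. If the synchronous bursting satisfies Eq.~\eqref{eq:rec}, Theorem~\ref{th:main} makes the criterion exact for almost every arbitrarily small modification \eqref{eq:pert}.

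All-to-all layers can be added if they are normalized as averages over all nodes. They only change $F_0$ and add a term $H(s_t)\otimes1$ to the transverse equation, so both proofs still apply.

\subsection{Oscillators coupled through all components}

A solvable case shows that noncommutativity has an effect of order one. Take two pairwise layers of even degree $k\ge4$, each with coupling $\epsilon(x_j-x_i)$, where $\epsilon>0$. Let $\lambda_0>0$ be the maximum Lyapunov exponent of one node. The propagator is the single-node propagator tensored with $e^{-\epsilon t(\Lap_1+\Lap_2)}$. The limiting complex is the $2k$-regular tree, whose spectral edge is $2\sqrt{2k-1}$ \cite{kesten}. Hence
\begin{equation*}
\Lambda_\infty=\lambda_0-\epsilon\big(2k-2\sqrt{2k-1}\big).
\end{equation*}
In this self-adjoint case, $\Lambda_N\to\Lambda_\infty$ also follows from Friedman's theorem \cite{friedman}, which gives an independent check. If the layers were treated as commuting, with their eigenvalues paired in increasing order, the limit would be $\lambda_0-\epsilon(2k-4\sqrt{k-1})$. For $k=4$ the true threshold is $\epsilon=\lambda_0/(8-2\sqrt7)$, whereas the decoupled equations would give $\lambda_0/(8-4\sqrt3)$, about $2.5$ times larger.

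\section{Conclusion}\label{conclusion}

We have obtained a master stability function for sparse random simplicial complexes with noncommuting layers. It is defined by Eqs.~\eqref{eq:mse} and \eqref{eq:msf}, and it depends on the topology only through the dimensions and degrees of the families in each layer. It always bounds the transverse exponent from above in the large-size limit. Under the recurrence condition, it equals the limit of that exponent for almost every smooth coupling. For this ensemble, the question of Ref.~\cite{delgenio22} therefore has a precise answer: the exponent is self-averaging, and its limit is given by a single-site theory with memory.

The two restrictions in Theorem~\ref{th:main} concern only the lower bound. First, it holds for almost every coupling, and we do not know whether exceptional couplings exist. Second, Eq.~\eqref{eq:rec} excludes equilibria and periodic orbits, and we have not verified it for the Sherman or R\"ossler attractors. Removing these restrictions, finding the optimal rate and treating irregular layers remain open.

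\appendix
\section{A sufficient condition for Eq.~\eqref{eq:rec}}

Suppose that correlations of Lipschitz functions decay exponentially, and that the correlation dimension exceeds one. That is, for some $C,c,\theta>0$,
\begin{gather*}
\Big|\int\varphi(s)\chi(s_t)\,d\mu-\int\varphi\,d\mu\int\chi\,d\mu\Big|\le Ce^{-c|t|}\|\varphi\|_{\rm Lip}\|\chi\|_{\rm Lip},\\
(\mu\times\mu)\{|x-y|\le r\}\le Cr^{1+\theta}.
\end{gather*}
We show that Eq.~\eqref{eq:rec} follows. It suffices to consider small $\rho$.

Let $L\ge1$ be a Lipschitz constant of $F_0$ on $\mathcal K$. There is $t_*\in(0,1]$ such that $|s_t-s|/|t|$ lies between $|F_0(s)|/2$ and $3|F_0(s)|/2$ for $0<|t|\le t_*$. So $\rho_T(s)\le\rho$ implies $|s_t-s|\le C\rho$ for some $t$ with $t_*\le|t|\le T$.

Put $T_\rho=\log(1/\rho)/(8L)$, and let $t'=jt$ be the first positive multiple with $|t'|\ge T_\rho$. If $j>1$, then $|t'|\le2T_\rho$ and $|s_{t'}-s|\le Cje^{L|t'|}\rho$. In both cases $|s_{t'}-s|\le\sqrt\rho$. For $\sqrt\rho\le r\le1$, there is thus a time $t''\in r\mathbb Z$ with
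\begin{equation*}
T_\rho-1\le|t''|\le T+2T_\rho+1,\qquad |s_{t''}-s|\le Cr .
\end{equation*}

Cover $\mathcal K$ by $O(r^{-p})$ grid cubes of side $r$. Apply the mixing bound to bump functions of width $O(r)$ that dominate the indicators of the cubes and of their $Cr$-neighborhoods. For each $t''$, the last event has measure at most $C(r^{1+\theta}+r^{-p-2}\rho^{c/(8L)})$. Summing over $t''$ gives
\begin{equation*}
\mu(\rho_T\le\rho)\le C(T+T_\rho)\big(r^\theta+r^{-p-3}\rho^{c/(8L)}\big).
\end{equation*}
Taking $r$ to be a sufficiently small positive power of $\rho$ proves Eq.~\eqref{eq:rec}.

\end{document}
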